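\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\renewcommand{\SS}{\mathbb S}
\newcommand{\E}{\mathcal E}
\newcommand{\N}{\mathcal N}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{Einstein connections with skew-torsion on spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A metric connection with skew-torsion is called Einstein when the symmetric part of its Ricci tensor is proportional to the metric. Draper, Garv\'in and Palomo proved that $\SS^3$ and $\SS^7$ are the only round odd dimensional spheres with a nontrivial connection of this kind which is invariant under the special unitary group. We remove the hypotheses of invariance and of parity: the round $\SS^n$ has an Einstein connection with nonzero skew-torsion and constant scalar curvature if and only if $n\notin\{1,2,4,5,8\}$. Such connections exist on every closed Einstein manifold of dimension at least $10$, and on every closed Riemannian manifold of dimension at least $13$. We also complete the list of the invariant ones on homogeneous spheres.
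\end{abstract}
\maketitle

\section{Introduction}

The purpose of this work is to decide which spheres carry Einstein connections with torsion. The tools come from the invariant theory of $3$-forms. We begin with the equation and with what is known about it.

The metric connections on a Riemannian manifold $(M^n,g)$ which have the geodesics of the Levi-Civita connection $\nabla^g$ are those whose torsion is a $3$-form. Following Agricola and Ferreira \cite{AF}, such a connection $\nabla$ is \emph{Einstein with skew-torsion} (for short, an \emph{Einstein connection}) if
\begin{equation}\label{ein}
\Sym(\Ric^\nabla)=\frac{s^\nabla}{n}\,g .
\end{equation}
The scalar curvature $s^\nabla$ need not be constant \cite{AF}. For instance, cut-off functions produce solutions on the round $\SS^8$ whose torsion is supported in a small ball. The global problem thus concerns solutions with $s^\nabla$ constant, which include all the homogeneous ones. We call $\nabla$ \emph{nontrivial} if $\nabla\ne\nabla^g$.

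Draper, Garv\'in and Palomo \cite{DGP1} described the $\SU(m+1)$-invariant metric connections on the round $\SS^{2m+1}$, and found nontrivial solutions of \eqref{ein} only on $\SS^3$ and $\SS^7$. They later treated all the Berger metrics \cite{DGP2}. Draper, Ortega and Palomo \cite{DOP} showed that a $3$-Sasakian homogeneous manifold of dimension at least $7$ has nontrivial invariant solutions only in dimension $7$. Isotropy irreducible spaces, among them $G_2/\SU(3)$ and $\Spin(7)/G_2$, are studied in \cite{Chr,CGW}. In Theorem~\ref{hom} we solve the invariant problem for the remaining homogeneous metrics on spheres. It follows that no transitive group gives a nontrivial solution on a round sphere other than $\SS^3$, $\SS^6$ and $\SS^7$. This leads to the first question.
\begin{quote}\it
If no symmetry is required, which round spheres admit a nontrivial Einstein connection with constant scalar curvature?
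\end{quote}
Our main result, Theorem~\ref{main}, gives the complete answer: \emph{all the spheres $\SS^n$ except those with $n=1,2,4,5,8$.} In particular, $\SS^5$ is the only exception among the odd dimensional spheres with $n\ge3$. When solutions exist, there is one with $\Sym(\Ric^\nabla)=\lambda g$ for each constant $\lambda<n-1$. The cases $n\le7$ are known \cite{AF}. As far as we know, no example had been found on a round sphere of dimension $n>7$.

Only the construction for $\SS^9$ uses the geometry of the sphere, so a second question is natural.
\begin{quote}\it
Does the existence of such a connection restrict the metric or the topology?
\end{quote}
In high dimensions it does not. \emph{Every closed Einstein manifold of dimension $n\ge10$ has such connections} (Theorem~\ref{ten}), \emph{and so does every closed Riemannian manifold of dimension $n\ge13$} (Theorem~\ref{all}). We do not decide the case of general Einstein manifolds of dimension $9$, nor that of non-Einstein metrics in dimensions $9$ to $12$. As in \cite{AF,DGP1}, no condition is imposed on the skew-symmetric part of $\Ric^\nabla$.

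The method is as follows. The quadratic term of \eqref{ein} is the moment map for the action of $\SL(n,\R)$ on $3$-forms. By the theory of Kempf and Ness \cite{KN,RS}, a form can be deformed into a nonzero solution unless it lies in the null cone. We prove that the null cone has codimension greater than $n$ for all $n\ge10$, so that a generic $3$-form on $M$ avoids it. Counting dimensions by means of flags is classical, see \cite{Pop}; the work lies in the estimates, of which $n=10$ is the most delicate.

Section 2 fixes the notation, and Section 3 deals with invariant connections. Section 4 passes from codimension estimates to smooth connections. Sections 5, 6 and 7 treat $n\ge13$, $n=12,11$ and $n=10$, respectively. Section 8 is concerned with $\SS^9$ and the smaller spheres. An appendix tabulates the results.

\section{Preliminaries}

Let $\Lambda=\Lambda^3(\R^n)^*$. We declare the monomials $e^{ij}$ and $e^{ijk}$ with increasing indices to be orthonormal, and put
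$$Q(\omega)(x,y)=\langle x\lrcorner\,\omega,\,y\lrcorner\,\omega\rangle .$$
The tensor $S$ of \cite{AF,DGP1} is $2Q$. Hence the metric connection with torsion form $\omega$ satisfies
\begin{equation}\label{ric}
\Sym(\Ric^\nabla)=\Ric^g-\tfrac12Q(\omega).
\end{equation}
A form is of \emph{Einstein type} \cite{AF} if $Q(\omega)$ is a multiple of the metric. We call it \emph{normalized} if $Q(\omega)$ equals the metric. The normalized forms make up a compact $\mathrm O(n)$-invariant set $\E\subset\Lambda$. If $\Ric^g=\kappa g$ and $\omega$ is a normalized form on $M$, then the torsion $\sqrt{2(\kappa-\lambda)}\,\omega$ gives $\Sym(\Ric^\nabla)=\lambda g$. Conversely, on an Einstein manifold, the torsion of a nontrivial Einstein connection with $s^\nabla$ constant is a constant multiple of a normalized form.

The following test is immediate from the definition of $Q$.

\begin{lemma}\label{mono}
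Let $\omega=\sum_t c_te^t$, where any two of the triples $t$ share at most one index. Then $Q(\omega)$ is diagonal, with entries $\sum_{t\ni i}c_t^2$.
\end{lemma}

Matrices act on $\Lambda$ as derivations. A symmetric matrix $A$ acts as a self-adjoint operator, and
\begin{equation}\label{mom}
\langle A\omega,\omega\rangle=\tr(AQ(\omega)).
\end{equation}
A \emph{weight system} is a nonzero sequence $a_1\ge\dots\ge a_n$ with sum $0$. A triple $ijk$, where $i<j<k$, has weight $a_i+a_j+a_k$. We call the triple \emph{positive} if its weight is $>0$, and \emph{negative} otherwise. A form is \emph{non-stable} if there are a basis and a weight system such that $\omega(e_i,e_j,e_k)=0$ for all positive triples. Otherwise it is \emph{stable}. The \emph{null cone} $\N$ is the set of forms whose $\SL(n,\R)$-orbit has $0$ in its closure.

\begin{theorem}[\cite{Bir,KN,RS}]\label{git}
The following conditions are equivalent.
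\begin{itemize}
\item[a)] $\omega\in\N$.
\item[b)] Every homogeneous $\SL(n,\R)$-invariant polynomial of positive degree vanishes at $\omega$.
\item[c)] For some basis and some weight system, $\omega(e_i,e_j,e_k)\neq0$ implies $a_i+a_j+a_k<0$.
\end{itemize}
A form of Einstein type has minimal length in its orbit, so it is not in $\N$ unless it is zero.
\end{theorem}

Condition c) is open in the weights. Hence they may be taken \emph{generic}, meaning that no $a_i$ and no triple has weight $0$.

Order the triples componentwise, so that any triple below a positive one is positive. For a list $F$ of triples, let $N(F)$ be the number of triples which are below or equal to some member of $F$. Let $\Lambda_F\subset\Lambda$ be the space of forms vanishing on all of these in the standard basis. An integer $c<n$ is a \emph{cut} of $F$ if some member contains $c$ but not $c+1$. The cuts divide $\{1,\dots,n\}$ into consecutive blocks of sizes $n_1,n_2,\dots$, and we put
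$$d(F)=\binom n2-\sum_i\binom{n_i}2 .$$
Write $V_c=\mathrm{Span}\{e_1,\dots,e_c\}$. Let $P_F$ be the group preserving $V_c$ for all cuts $c$. Its codimension in $\GL=\GL(n,\R)$ is $d(F)$.

\begin{lemma}\label{count}
The space $\Lambda_F$ is $P_F$-invariant. If $\mathcal Y\subset\Lambda_F$ is a $P_F$-invariant semialgebraic set of codimension at least $k$ in $\Lambda_F$, then $\GL\cdot\mathcal Y$ has codimension at least $N(F)-d(F)+k$ in $\Lambda$.
\end{lemma}

\begin{proof}
A member $pqr$ imposes $\omega(V_p,V_q,V_r)=0$. As $\omega$ is alternating, this condition involves only the $V_c$ with $c$ a cut. The set $\GL\cdot\mathcal Y$ is the image of $\GL\times_{P_F}\mathcal Y$, whose dimension is $d(F)+\dim\mathcal Y$.
\end{proof}

We say that $F$ is \emph{negligible} if $\N\cap(\GL\cdot\Lambda_F)$ has codimension greater than $n$. By Lemma~\ref{count} and Theorem~\ref{git}, this holds in each of the following situations:
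\begin{itemize}
\item[(N1)] $N(F)-d(F)>n$;
\item[(N2)] $N(F)-d(F)=n$ and $\Lambda_F$ contains a nonzero form of Einstein type, so that $\N\cap\Lambda_F$ is a proper algebraic subset of $\Lambda_F$;
\item[(N3)] $\Lambda_F\subset\GL\cdot\Lambda_{F'}$ for a negligible $F'$.
\end{itemize}
There are finitely many lists. Therefore $\operatorname{codim}\N>n$ \emph{provided that every generic weight system admits a negligible list of positive triples.}

\section{Invariant Einstein connections on spheres}

A compact connected group acting transitively and effectively on a sphere contains one of the transitive groups $\SO(n+1)$, $\SU(m+1)$, $\Sp(m+1)$, $G_2$, $\Spin(7)$, $\Spin(9)$, acting in the standard way \cite[7.13]{Bes}. The first has no nonzero invariant $3$-form unless $n=3$. The second is settled in \cite{DGP2}. For $G_2$ and $\Spin(7)$ the isotropy representation is irreducible, so every invariant $3$-form solves \eqref{ein} \cite{Chr}. Two cases remain. We take their metrics and Ricci tensors from \cite{Zil}.

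Up to scale and isometry, an $\Sp(m+1)$-invariant metric on $\SS^{4m+3}$, $m\ge1$, is obtained from the round one by multiplying it by $t_1,t_2,t_3>0$ along the three Reeb fields. Its horizontal and vertical Ricci eigenvalues are
$$r_0=4m+8-2(t_1+t_2+t_3),\qquad r_i=4mt_i+\frac{2\,(t_i^2-(t_j-t_k)^2)}{t_1t_2t_3},$$
where $\{i,j,k\}=\{1,2,3\}$. Put $\rho_i=r_i-r_0$ and $\rho=\rho_1+\rho_2+\rho_3$.

Up to scale, a $\Spin(9)$-invariant metric on $\SS^{15}$ is obtained by multiplying the round one by $t>0$ along the Hopf fibres. Its Ricci eigenvalues are $28-14t$ (horizontal) and $8t+6/t$ (vertical).

In both cases, let $\theta_i$ be the corresponding orthonormal vertical coframe at a point. Let $\Phi_i$ be the K\"ahler forms of the three, respectively seven, anticommuting complex structures on the horizontal space.

\begin{theorem}\label{hom}
\emph{a)} The $\Sp(m+1)$-invariant Einstein connections on $\SS^{4m+3}$ are those with torsion $c\,\theta_1\wedge\theta_2\wedge\theta_3+\sum B_{ij}\theta_i\wedge\Phi_j$, where
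$$BB^t=\mathrm{diag}(b_1,b_2,b_3),\qquad m\,b_i=\rho_i+\frac{\rho-mc^2}{2m-3}.$$
They exist for every metric if $m=1$. If $m\ge2$, they exist if and only if $\rho+(2m-3)\min_i\rho_i\ge0$.

\emph{b)} The $\Spin(9)$-invariant Einstein connections on $\SS^{15}$ are those with torsion $b\sum\theta_i\wedge\Phi_i$, where $3t\,b^2=4(11t-3)(1-t)$. Nontrivial ones exist if and only if $3/11<t<1$.
\end{theorem}

\begin{proof}
The isotropy group contains an element acting as $1$ on the vertical space and as $-1$ on the horizontal one. So $Q$ has no mixed terms, and invariant $3$-forms have horizontal degree $0$ or $2$. The $\Sp(m)$-invariant $2$-forms on $\mathbb H^m$ are spanned by the $\Phi_j$. Under $\Spin(7)$, the module $\Lambda^3\R^7$ is irreducible and $\Lambda^2\R^8=\R^7\oplus\mathfrak{spin}(7)$. Hence the displayed forms are all the invariant ones.

In a), $Q$ is $c^2I+2mBB^t$ on the vertical space and $\tr(BB^t)$ on the horizontal one. By \eqref{ric}, the Einstein equation is
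$$mBB^t=\mathrm{diag}(\rho_i)+\tfrac12\big(\tr(BB^t)-c^2\big)I .$$
Taking traces gives $\tr(BB^t)=(2\rho-3c^2)/(2m-3)$, and the formula follows. A matrix $B$ exists exactly when all $b_i\ge0$. The best choice is $c$ large if $m=1$, and $c=0$ if $m\ge2$.

In b), the eigenvalues of $Q$ are $4b^2$ (vertical) and $7b^2$ (horizontal). The equation is $\frac32b^2=28-22t-6/t$.
\end{proof}

For the round metrics, $\rho_i=0$ and $t=1$. Together with \cite{DGP1,Chr}, this gives:

\begin{corollary}\label{round}
The round $\SS^n$ has a nontrivial Einstein connection invariant under a transitive group of isometries if and only if $n=3,6,7$.
\end{corollary}

\section{From $3$-forms to Einstein connections}

In this section $(M^n,g)$ is a closed Riemannian manifold. A $\GL$-invariant semialgebraic subset of $\Lambda$ of codimension greater than $n$ is a finite union of submanifolds of codimension greater than $n$. By transversality, a generic smooth $3$-form on $M$ avoids it at every point.

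\begin{proposition}\label{stab}
Suppose that the non-stable forms lie in a $\GL$-invariant semialgebraic set of codimension greater than $n$. Then, for every sufficiently negative constant $\lambda$, there is a nontrivial Einstein connection on $M$ with $\Sym(\Ric^\nabla)=\lambda g$.
\end{proposition}

\begin{proof}
Let $\omega\in\Lambda$ be stable, and consider $\sigma\mapsto|\sigma\omega|^2$ on the symmetric space $\SO(n)\backslash\SL(n,\R)$. Along each geodesic it is a sum $\sum c_we^{2wt}$ with $c_w>0$, in which exponents of both signs occur. So it has a unique critical point, which is nondegenerate. The positive symmetric matrix $\sigma$ representing this point depends smoothly and $\mathrm O(n)$-equivariantly on $\omega$. By \eqref{mom}, $\sigma\omega$ is of Einstein type. Applying this to a generic form on $M$ and rescaling, we get a smooth normalized form $\omega_0$ which is everywhere stable.

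If $B$ is symmetric and $B\omega_0=0$, then $\tr B=0$ by \eqref{mom}, and so $B=0$ by stability. The differential at $0$ of $B\mapsto Q(\omega_0+B\omega_0)$ corresponds to the bilinear form $2\langle A\omega_0,B\omega_0\rangle$, hence it is invertible. By the implicit function theorem and compactness, $Q(\omega)=h$ has a smooth solution for every smooth symmetric tensor $h$ uniformly close to $g$. Take $h=g-\Ric^g/\lambda$. By \eqref{ric}, the torsion $\sqrt{-2\lambda}\,\omega$ is as required.
\end{proof}

When we can only avoid $\N$, the singular points of $\E$ must be dealt with. The next lemma adapts an argument of Arms, Marsden and Moncrief \cite{AMM}.

\begin{lemma}\label{cone}
Each $\omega\in\E$ is the centre of a smooth chart of $\Lambda$ in which $\E$ is a cone.
\end{lemma}

\begin{proof}
Let $\mathfrak k$ and $\mathfrak p$ be the skew-symmetric and the symmetric matrices. Write $\mathfrak k=\mathfrak k_0\oplus\mathfrak k_1$ and $\mathfrak p=\mathfrak p_0\oplus\mathfrak p_1$, where $\mathfrak k_0$ and $\mathfrak p_0$ are the annihilators of $\omega$. For $K\in\mathfrak k$ and $B\in\mathfrak p$,
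$$2\langle K\omega,B\omega\rangle=\langle[B,K]\omega,\omega\rangle=\tr[B,K]=0 .$$
So $(K,B,v)\mapsto e^K\eta$, with $\eta=\omega+B\omega+v$, is a chart defined near $0$ in $\mathfrak k_1\times\mathfrak p_1\times(\mathfrak k\omega+\mathfrak p\omega)^\perp$. The point $e^K\eta$ lies in $\E$ if and only if $\langle A\eta,\eta\rangle=\tr A$ for all $A\in\mathfrak p$.

By the implicit function theorem, the equations with $A\in\mathfrak p_1$ amount to $B=B(v)$ for a smooth function with $B(0)=0$. If $A\in\mathfrak p_0$, then $\tr A=0$, and $AB\omega=[A,B]\omega\in\mathfrak k\omega$ is orthogonal to $B\omega$ and to $v$. The equation is then $\langle Av,v\rangle=0$. Thus $\E$ is a cone in the coordinates $(K,B-B(v),v)$.
\end{proof}

\begin{lemma}\label{smooth}
There is $\varepsilon>0$ with the following property. If $M$ has a continuous $3$-form $\eta$ which is at each point within $\varepsilon$ of a normalized form, then $M$ has a smooth normalized $3$-form.
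\end{lemma}

\begin{proof}
By Lemma~\ref{cone} and the compactness of $\E$, for each $r>0$ there is $\rho(r)\in(0,r]$ as follows. Whenever the ball $B(z,\rho(r))$ meets $\E$, there is a smooth homotopy $H\colon B(z,\rho(r))\times[0,1]\to B(z,r)$, from the inclusion to a constant in $\E$, which keeps the points of $\E$ in $\E$. Put $r_n=1$, $r_{k-1}=\frac12\rho(r_k/2)$ and $\varepsilon=r_0/2$.

Triangulate $M$ so finely that each simplex $\Delta$ has a neighbourhood $W_\Delta$ with an orthonormal frame in which $\eta$ varies by less than $r_0/2$. We construct smooth normalized forms $\omega_k$ on neighbourhoods $U_k$ of the $k$-skeleta, with $|\omega_k-\eta|<r_k$. Near each vertex, take $\omega_0$ constant in the frame.

Given $\omega_{k-1}$, choose a smooth $\chi\colon M\to[0,1]$ equal to $0$ near the $(k-1)$-skeleton and to $1$ near $M\setminus U_{k-1}$. Let $\Delta$ be a $k$-simplex, and let $z$ be a value of $\eta$ on it. On $W_\Delta\cap U_{k-1}$, the form $\omega_{k-1}$ takes values in $B(z,2r_{k-1})$. Let $H$ be the homotopy for $r=r_k/2$. Define $\omega_k=H(\omega_{k-1},\chi)$ there, and extend it to $W_\Delta$ by the constant $H(\cdot,1)$. Then $|\omega_k-\eta|<r_k$. Shrink the sets $W_\Delta$ so that they overlap only where $\chi=0$. These forms then glue with one another and with $\omega_{k-1}$ near the $(k-1)$-skeleton. The form $\omega_n$ is the one we want.
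\end{proof}

\begin{proposition}\label{semi}
If $\operatorname{codim}\N>n$, then $M$ has a smooth normalized $3$-form.
\end{proposition}

\begin{proof}
Take a smooth form $\omega_0$ on $M$ which avoids $\N$. Let $\mu$ be the traceless part of $Q$, and apply pointwise the gradient flow $\dot\omega=-\mu(\omega)\,\omega$ (compare \cite{Kir}). By \eqref{mom},
$$\tfrac{d}{dt}|\omega|^2=-2|\mu|^2,\qquad \tfrac d{dt}|\mu|^2=-4|\mu\,\omega|^2\le0 .$$
So the flow exists for all $t\ge0$, and $|\mu(\omega_t)|^2\le|\omega_0|^2/2t$. The flow preserves the invariant polynomials. Hence, by Theorem~\ref{git} and the compactness of $M$, $|\omega_t|$ has a uniform positive lower bound. After rescaling $\omega_t$ to have $\tr Q=n$, we get $Q(\omega_t)\to g$ uniformly. Its distance to $\E$ therefore tends uniformly to $0$, and Lemma~\ref{smooth} applies.
\end{proof}

\section{Einstein connections for $n\ge13$}

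\begin{lemma}\label{l13}
For $n\ge13$, the non-stable forms lie in a finite union of sets $\GL\cdot\Lambda_F$ of codimension greater than $n$.
\end{lemma}

\begin{proof}
We use lists with a single triple. Here $N(p,q,r)=\sum_{i\le p}\sum_{i<j\le q}(r-j)$, which gives the following values.
$$\begin{array}{c|c|c||c|c|c}
\text{triple}&N&d&\text{triple}&N&d\\\hline
(1,n-4,n)&\binom{n-1}2-6&5n-21&(3,5,n-1)&9n-44&6n-25\\
(2,5,n)&7n-26&5n-19&(3,8,n-3)&18n-152&11n-82\\
(3,4,n)&6n-20&4n-16&(4,8,n-4)&22n-212&\le12n-96\\
(2,6,n-1)&9n-47&7n-35&(5,7,n-4)&20n-185&11n-83
\end{array}$$
In each case $N-d>n$. We add three kinds of triples to this collection.
\begin{itemize}
\item The triple $(1,n-3,n-2)$. If $\omega$ vanishes on the triples up to it, then $e_1\lrcorner\,\omega$ vanishes on a subspace of codimension $2$. So this $2$-form has rank at most $4$, and $\omega\in\GL\cdot\Lambda_{(1,n-4,n)}$.
\item For $n=13$, the triple $(6,7,8)$, with $N-d=56-40$.
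\item For $n\ge14$, the triple $(5,6,n-4)$, with $N-d=5n-54$, and the triple $(7,7+u,7+2u)$, where $u=\lfloor(n-11)/3\rfloor$. For the latter, if $u=1$ then $N-d\ge84-63>n$. If $u\ge2$, then $N=(21u^2+77u+70)/2$ and $d\le3u^2+33u+42$, so $N-d>3u+13\ge n$.
\end{itemize}
By Lemma~\ref{count}, it suffices to show that every weight system makes one of these triples positive. Suppose that all have weight $\le0$, and put $\Sigma=a_8+\dots+a_{n-5}$.

If $n=13$, then $\Sigma=a_8\le0$, with equality only if $a_6=a_7=a_8=0$. If $n\ge14$, then $a_{7+2u}\le0$, and so
$$a_7+\Sigma\le u\,(a_7+a_{7+u}+a_{7+2u})\le0 .$$
Also $\Sigma\le(n-12)a_7$. Hence $\Sigma\le0$, with equality only if $a_7=a_8=0$.

The indices outside $\Sigma$ are partitioned by $(1,n-3,n-2)$, $(2,6,n-1)$, $(3,4,n)$ and $(5,7,n-4)$. As the total weight is $0$, these four triples have weight $0$ and $\Sigma=0$. Thus $a_7=a_8=0$. Also $a_6=0$: for $n\ge14$, compare $(5,6,n-4)$ with $(5,7,n-4)$.

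Comparing $(4,8,n-4)$ with $(5,7,n-4)$ gives $a_4=a_5$. Comparing $(2,5,n)$ and $(3,5,n-1)$ with $(3,4,n)$ and $(2,6,n-1)$ gives $2a_5\le a_4+a_6$. So $a_4=a_5=0$, and then $a_{n-4}=0$. Now $(1,n-4,n)$ and $(3,4,n)$ give $a_1\le a_3$. On the other hand, $(3,8,n-3)$ gives $a_1=-a_{n-3}-a_{n-2}\ge2a_3$. Therefore $a_1\le0$, which is impossible for a weight system.
\end{proof}

Combining this with Proposition~\ref{stab}, we obtain:

\begin{theorem}\label{all}
Let $(M,g)$ be a closed Riemannian manifold of dimension at least $13$. For every sufficiently negative constant $\lambda$, there is a nontrivial metric connection with skew-torsion such that $\Sym(\Ric^\nabla)=\lambda g$.
\end{theorem}

\section{Einstein connections for $n=12$ and $n=11$}

From now on X, Y, Z stand for the indices $10$, $11$, $12$, and the weights are generic. To prove that $\operatorname{codim}\N>n$, we assume that no negligible list consists of positive triples and derive a contradiction.

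In each case we fix a \emph{rule}: a kind of collection of triples which must have a positive member, because of its total weight. The notation $t\,[t',t'',\dots]$ means that $t$ is positive, since $t',t'',\dots$ are negative and form such a collection together with $t$.

\begin{lemma}\label{l12}
For $n=12$, $\operatorname{codim}\N>12$.
\end{lemma}

\begin{proof}
By (N1), the following triples are negative. We give $(N,d)$ for each.
\begin{center}
19Z (52,35), 1XY (45,21), 25Z (58,41), 27Y (69,49), 28X (62,48),\\
35Y (64,47), 36X (67,53), 45X (60,45), 479 (70,53), 678 (56,32).
\end{center}
The rule is: four triples which partition the indices. Their total weight is $0$, and none has weight $0$. We get
\begin{center}
16Z [28X,35Y,479], 18Y [25Z,36X,479], 23Y [19Z,45X,678], 24X [19Z,35Y,678],\\
349 [1XY,25Z,678], 368 [19Z,27Y,45X], 458 [19Z,27Y,36X].
\end{center}
Counting by the first index, this list has $N=47+19+10+3=79$. Since $d\le66$, it is negligible.
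\end{proof}

\begin{lemma}\label{l11}
For $n=11$, $\operatorname{codim}\N>11$.
\end{lemma}

\begin{proof}
By (N1), the following triples are negative:
\begin{center}
19X (36,19), 25Y (51,36), 27X (58,41), 289 (49,32), 34Y (46,28),\\
35X (55,41), 379 (61,44), 459 (50,38), 478 (52,40), 568 (50,36).
\end{center}
So is 18Y. Indeed, the $2$-form $e_1\lrcorner\,\omega$ has a kernel on $\mathrm{Span}\{e_9,e_{10},e_{11}\}$. Taking $e_9$ in this kernel reduces 18Y to 19X, as in (N3).

\smallskip
\emph{Case $a_5<0$.} The rule is: three triples which partition the indices other than $5$ and $6$. We get
\begin{center}
14Y [28X,379], 17X [289,34Y], 189 [27X,34Y], 23Y [19X,478],\\
24X [18Y,379], 278 [19X,34Y], 349 [18Y,27X].
\end{center}
This list has $N=37+20+5=62$. If 279 is positive, we add it. If not, we add 18X [279,34Y] and 34X [18Y,279]. In both cases $N\ge64$. Neither $5$ nor $6$ is a cut, so $d\le52$ and the list is negligible.

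\smallskip
\emph{Case $a_5>0$.} The rule is: four triples which contain $5$ twice and every other index once. If 457 is negative, we get
\begin{center}
16Y [289,35X,457], 189 [25Y,35X,467], 23Y [19X,457,568],\\
269 [18Y,35X,457], 368 [19X,25Y,457].
\end{center}
This list has $N=38+20+9=67$ and $d\le55$, so it is negligible.

Hence 457 is positive. The list \{17Y, 457\} has $(N,d)=(55,42)$, so 17Y is negative. We get
\begin{center}
13Y [27X,459,568], 14X [25Y,379,568], 169 [25Y,35X,478], 178 [25Y,35X,469],\\
23X [17Y,459,568], 249 [17Y,35X,568], 268 [17Y,35X,459].
\end{center}
With 457, these give $31+17+5+2=55$ positive triples. Moreover, each of the following twelve pairs has a positive member, by the rule and the two negative triples shown.
\begin{center}
\begin{tabular}{lll}
16Y or 278 [35X,459]&16X or 378 [25Y,459]&179 or 468 [25Y,35X]\\
189 or 467 [25Y,35X]&18X or 367 [25Y,459]&17X or 349 [25Y,568]\\
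15Y or 24X [379,568]&26X or 358 [17Y,459]&269 or 458 [17Y,35X]\\
259 or 34X [17Y,568]&25X or 368 [17Y,459]&14Y or 279 [35X,568]
\end{tabular}
\end{center}
The pairs are disjoint from one another and from the previous $55$ triples. So the list of all positive triples has $N\ge67$, and it is negligible.
\end{proof}

\section{Einstein connections for $n=10$}

\subsection{Negligible lists}

The triples 189 (28,17), 25X (44,31), 34X (40,24), 359 (46,35), 468 (48,36) and 567 (35,21) are negligible by (N1). So is 17X, which reduces to 189 by taking $e_8$ in the kernel of $e_1\lrcorner\,\omega$ on $\mathrm{Span}\{e_8,e_9,e_{10}\}$. The following lists also satisfy (N1).
\begin{center}\small
\begin{tabular}{llc|llc}
&list&$(N,d)$&&list&$(N,d)$\\\hline
$F_1$&16X, 456&(40,29)&$F_9$&16X, 24X, 268, 348&(52,41)\\
$F_2$&269, 456&(47,35)&$F_{10}$&159, 178, 458&(47,36)\\
$F_3$&16X, 269&(48,36)&$F_{11}$&15X, 178, 23X, 358&(50,39)\\
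$F_4$&23X, 368&(49,37)&$F_{12}$&14X, 179, 259, 349, 457&(54,42)\\
$F_5$&349, 467&(46,35)&$F_{13}$&14X, 179, 349, 358, 457&(54,43)\\
$F_6$&24X, 467&(49,37)&$F_{14}$&13X, 169, 239, 368&(51,40)\\
$F_7$&179, 23X, 367&(48,37)&$F_{15}$&14X, 169, 249, 268, 348, 467&(54,43)\\
$F_8$&179, 24X, 267, 349&(51,40)&$F_{16}$&15X, 169, 259, 268, 358, 457&(55,44)
\end{tabular}
\end{center}
The next three lists satisfy (N2). The last column describes a form $\sum c_te^t\in\Lambda_F$ through its triples $t$, with $c_t^2$ written as an exponent when it is not $1$. By Lemma~\ref{mono}, each of these forms has $Q=3I$.
\begin{center}\small
\begin{tabular}{llcl}
$G_1$&12X, 278&(38,28)&15X, 259, 345, 139$^2$, 24X$^2$, 678$^3$\\
$G_2$&24X, 259, 349&(47,37)&189, 25X, 268, 279, 358, 459, 167$^2$, 34X$^2$\\
$G_3$&14X, 159, 178, 23X, 349, 358&(51,41)&15X, 259, 368, 457, 169$^2$, 278$^2$, 34X$^2$
\end{tabular}
\end{center}
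If $c$ is not a cut of $F$, we may change the basis of $\mathrm{Span}\{e_c,e_{c+1}\}$ without leaving $\Lambda_F$. In particular, we may take $e_c$ in the kernel of any given linear form on that plane. This gives the following inclusions $\Lambda_F\subset\GL\cdot\Lambda_{F'}$, where $R=\{\text{15X, 178, 24X, 258, 348}\}$.
\begin{center}\small
\begin{tabular}{llccc}
&$F$&$c$&coefficient made zero&$F'$\\\hline
$H_1$&169, 178, 24X, 268, 349&7&179&$F_8$\\
$H_2$&15X, 179, 457&6&16X&$F_1$\\
$H_3$&15X, 179, 24X, 259, 347&8&348&$R$\\
$H_4$&15X, 179, 23X, 259, 357&4&24X&$H_3$
\end{tabular}
\end{center}
Thus $H_1$ and $H_2$ are negligible. By the next lemma, so are $H_3$ and $H_4$.

\begin{lemma}
The list $R$ is negligible.
\end{lemma}

\begin{proof}
Here $(N,d)=(49,40)$. The triples counted by $N$ are the positive ones for
$$b=(3,2,1,1,0,-1,-1,-1,-2,-2).$$
Let $U=\mathrm{Span}\{e_6,e_7,e_8\}$ and $W=\mathrm{Span}\{e_9,e_{10}\}$. For $\omega\in\Lambda_R$, put
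$$\alpha=\omega(e_1,\cdot,\cdot)|_{U\times W},\qquad\beta=\omega(e_2,\cdot,\cdot)|_U,\qquad\zeta=\omega(e_3,e_5,\cdot)\wedge\omega(e_4,e_5,\cdot)|_U,$$
$$\gamma=\omega(e_2,e_5,\cdot)|_W,\qquad\delta=\omega(e_3,e_4,\cdot)|_W .$$
By means of the volume forms, regard $\beta,\zeta$ as vectors of $U$ and $\gamma,\delta$ as vectors of $W$. These data depend only on the component $\omega^0$ of $\omega$ of $b$-weight zero. Each of the four pairings below is a relative invariant of $P_R$. The products
$$J_1=\alpha(\beta,\delta)\,\alpha(\beta,\gamma)\,\alpha(\zeta,\delta),\qquad J_2=\alpha(\beta,\delta)^2\,\alpha(\zeta,\gamma)$$
are multiplied by $\det^3$ under the block diagonal group. So they are invariant under its subgroup $L$ of determinant $1$.

We claim that $J_1=J_2=0$ if $\omega\in\N$. This is a case of Luna's theorem \cite{Lun}, and it can be seen directly. Otherwise the closure of $L\omega^0$ has a shortest element $\omega'\ne0$, again of $b$-weight zero. Then $Q(\omega')$ is block diagonal. By \eqref{mom}, it is orthogonal to the traceless block diagonal symmetric matrices, so $\omega'$ is of Einstein type. But $\omega'$ lies in the closure of $\SL(10,\R)\,\omega$, hence in $\N$. This contradicts Theorem~\ref{git}.

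So let $\omega\in\N\cap\Lambda_R$. If $\alpha(\beta,\delta)=0$, we can choose $e_6\in U$ and $e_9\in W$ in the kernels of the forms $\beta$ and $\delta$, with $\alpha(e_6,e_9)=0$. Then $\omega\in\GL\cdot\Lambda_{H_1}$. If not, $\omega$ annihilates the two coprime polynomials $\alpha(\zeta,\gamma)$ and $\alpha(\beta,\gamma)\alpha(\zeta,\delta)$. Their common zero set is $P_R$-invariant and has codimension at least $2$. By Lemma~\ref{count}, its $\GL$-translates form a set of codimension at least $9+2$.
\end{proof}

\subsection{The null cone}

\begin{lemma}\label{l10}
For $n=10$, $\operatorname{codim}\N>10$.
\end{lemma}

\begin{proof}
Assume that no negligible list consists of positive triples. Then 17X, 189, 25X, 34X, 359, 468 and 567 are negative, and so $a_7<0$. The triples 12X, 359 and 468 have total weight $-a_7$, so 12X is positive. By $G_1$, 278 is negative. Below, ``we reach $F$'' means that all the members of $F$ are positive, which is a contradiction.

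\smallskip
\emph{Case 1: $a_5<0$.} The rule is: three triples which partition the indices other than $5$. We have 169 [278,34X] and 267 [189,34X].
\begin{itemize}
\item[(a)] 24X and 349 are positive. Then 269 and 179 are negative, by $G_2$ and $F_8$. So 178 [269,34X] and 268 [179,34X], and we reach $H_1$.
\item[(b)] 24X is positive and 349 is negative. Then 16X [278,349] and 268 [17X,349]. By $F_3$, 269 is negative. So 348 [17X,269], and we reach $F_9$.
\item[(c)] 24X is negative and 23X is positive. By $F_4$, 368 is negative. So 179 [24X,368] and 367 [189,24X], and we reach $F_7$.
\item[(d)] 23X is negative. Then 467 [189,23X]. By $F_1$ and $F_5$, the triples 16X and 349 are negative. Together with 278, they violate the rule.
\end{itemize}

\emph{Case 2: $a_6>0$.} The rule is: four triples which contain $6$ three times and every other index once. As 456 is positive, 16X and 269 are negative, by $F_1$ and $F_2$.
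\begin{itemize}
\item[(a)] 368 is positive. By $F_4$, 23X is negative. So 13X [269,468,567], 169 [23X,468,567] and 239 [16X,468,567], and we reach $F_{14}$.
\item[(b)] 368 is negative and 467 is positive. By $F_6$ and $F_5$, the triples 24X and 349 are negative. So 14X [269,368,567], 169 [24X,368,567], 249 [16X,368,567], 268 [16X,349,567] and 348 [16X,269,567], and we reach $F_{15}$.
\item[(c)] 368 and 467 are negative. Then 15X [269,368,467], 169 [25X,368,467], 259 [16X,368,467], 268 [16X,359,467], 358 [16X,269,467] and 457 [16X,269,368], and we reach $F_{16}$.
\end{itemize}

\emph{Case 3: $a_5>0>a_6$.} There are two rules: three triples which partition the indices other than $6$, and four triples which contain $5$ three times and every other index once. We have 14X [278,359], 159 [278,34X] and 347 [189,25X].

If 178 were negative, we would reach $G_2$ through 24X [178,359], 259 [178,34X] and 349 [178,25X]. So 178 is positive, and 458 is negative by $F_{10}$.
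\begin{itemize}
\item[(a)] 15X is positive and 179 is negative. Then 23X [179,458], 258 [179,34X] and 348 [179,25X]. Moreover, 24X or 358 is positive, by the first rule and 179. We reach $R$ or $F_{11}$.
\item[(b)] 15X and 179 are positive. By $H_2$, 457 is negative, so 23X [189,457]. By $F_{11}$, 358 is negative. By $F_1$, one of 16X and 456 is negative, so that 259 [16X,358,457] or 259 [17X,358,456]. Finally, 24X or 357 is positive, by the first rule and 189. We reach $H_3$ or $H_4$.
\end{itemize}
There remains the possibility that 15X is negative. Then 349 [15X,278] and 456 [15X,278,359]. By $F_5$ and $F_2$, the triples 467 and 269 are negative.
\begin{itemize}
\item[(c)] 358 is negative. Then 259 [15X,358,467] and 457 [15X,269,358]. By $G_2$, 24X is negative. So 179 [24X,358], and we reach $F_{12}$.
\item[(d)] 358 is positive. By $G_3$, 23X is negative. So 179 [23X,458] and 457 [189,23X], and we reach $F_{13}$.\qedhere
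\end{itemize}
\end{proof}

Lemmas~\ref{l13}, \ref{l12}, \ref{l11} and \ref{l10} show that $\operatorname{codim}\N>n$ for every $n\ge10$. Proposition~\ref{semi} and Equation~\eqref{ric} now give:

\begin{theorem}\label{ten}
Every closed Riemannian manifold $(M,g)$ of dimension at least $10$ has a smooth normalized $3$-form. If $\Ric^g=\kappa g$, then for each constant $\lambda<\kappa$ there is a nontrivial metric connection with skew-torsion such that $\Sym(\Ric^\nabla)=\lambda g$.
\end{theorem}

\section{Einstein connections on $\SS^9$ and on the smaller spheres}

On $\SS^9$ we replace transversality by an action of cohomogeneity one.

\begin{proposition}\label{nine}
The round $\SS^9$ has a smooth normalized $3$-form.
\end{proposition}

\begin{proof}
Regard $\SS^9$ as the unit sphere of $\mathfrak{so}(5)$, with the adjoint action of $\SO(5)$. Let $\mathbb T$ be a maximal torus. Let $x_t$, $0\le t\le1$, be the arc of unit vectors in a closed Weyl chamber; it meets each orbit once. The stabilizers are $\mathrm U(2)$ at $x_0$, $\SO(2)\times\SO(3)$ at $x_1$, and $\mathbb T$ in between.

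At $x_0$, the tangent space is $\mathfrak{su}(2)\oplus\C^2\oplus\C$, and $u\in\mathrm U(2)$ acts on $\C^3$ by $\mathrm{diag}(u,\det u^{-1})\in\SU(3)$. Hence
$$\omega_0=\mathrm{vol}_{\mathfrak{su}(2)}+2^{-1/2}\,\mathrm{Re}(dz_1\wedge dz_2\wedge dz_3)$$
is invariant. At $x_1$, the tangent space is $\R^3\oplus(\R^3\otimes\R^2)$. Let $u_i$, $v_i$, $w_i$ be the coframes of the three copies of $\R^3$. The form
$$\omega_1=2^{-1/2}\sum_{\text{cyclic}}u_i\wedge(v_j\wedge v_k+w_j\wedge w_k)$$
is invariant. Both forms are normalized, by Lemma~\ref{mono}.

Identify all the spaces $T_{x_t}\SS^9$, as $\mathbb T$-modules, with $\R\dot x_t\oplus\C_1\oplus\C_2\oplus\C_+\oplus\C_-$. The four root planes have weights $\epsilon_1$, $\epsilon_2$, $\epsilon_1+\epsilon_2$ and $\epsilon_1-\epsilon_2$. Denote by $\theta_\nu$ their complex coordinates and by $\Phi_\nu$ their area forms, and let $\tau$ be dual to the unit vector $\dot x_t/|\dot x_t|$. The $\mathbb T$-invariant $3$-forms are
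$$\tau\wedge\sum_\nu c_\nu\Phi_\nu+\mathrm{Re}\big(z_+\,\theta_1\wedge\theta_2\wedge\bar\theta_++z_-\,\theta_1\wedge\bar\theta_2\wedge\bar\theta_-\big),\qquad c_\nu\in\R,\ z_\pm\in\C .$$
The five summands are irreducible and pairwise inequivalent, so $Q$ is a scalar on each and has no mixed terms. The form is normalized if and only if
$$\sum_\nu c_\nu^2=1,\qquad c_i^2+2|z_+|^2+2|z_-|^2=1\quad(i=1,2),\qquad c_\pm^2+2|z_\pm|^2=1 .$$
Adding the last four equations gives $2|z_+|^2+2|z_-|^2=1$. So the solutions are
$$c_1=c_2=0,\qquad c_+^2+c_-^2=1,\qquad z_\pm=2^{-1/2}c_\mp e^{\mathbf i\phi_\pm}.$$
This set is a continuous image of a $3$-torus, hence it is path connected.

Join $\omega_0$ to $\omega_1$ by a path $\omega_t$ in this set. Each $\omega_t$ is fixed by the stabilizer of $x_t$. So $(\sigma,t)\mapsto\sigma_*\omega_t$ descends along the quotient map $\SO(5)\times[0,1]\to\SS^9$ to a continuous normalized form. Lemma~\ref{smooth} then gives a smooth one.
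\end{proof}

The obstruction in dimension $8$ comes from a reduction of the structure group. Such reductions are studied in \cite{LPV}.

\begin{proposition}\label{eight}
There is no normalized $3$-form on $\SS^8$.
\end{proposition}

\begin{proof}
By \cite{SK}, the $\SL(8,\C)$-invariants of $\Lambda^3\C^8$ are generated by one polynomial, of degree $16$. The complement of its zero set is a single $\GL(8,\C)$-orbit, with isotropy algebra $\mathfrak{sl}(3,\C)$. By Theorem~\ref{git}, a normalized form therefore has an open $\GL(8,\R)$-orbit, and the Lie algebra of its stabilizer $H$ is a real form of $\mathfrak{sl}(3,\C)$.

As $\SS^8$ is connected, a normalized form on it would stay in one orbit. It would thus reduce the structure group of $T\SS^8$ to $H$. A maximal compact subgroup of $H$ has Lie algebra $\mathfrak{su}(3)$, $\mathfrak u(2)$ or $\mathfrak{so}(3)$, so $\pi_7(H)$ is finite. But the clutching class of $T\SS^8$ has infinite order, because its Euler number is $2$.
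\end{proof}

\begin{theorem}\label{main}
For the round unit sphere $\SS^n$, the following conditions are equivalent.
\begin{itemize}
\item[a)] There is a nontrivial Einstein connection with constant scalar curvature.
\item[b)] For every constant $\lambda<n-1$, there is a metric connection with skew-torsion such that $\Sym(\Ric^\nabla)=\lambda g$.
\item[c)] $n\notin\{1,2,4,5,8\}$.
\end{itemize}
\end{theorem}

\begin{proof}
By Section 2, both a) and b) are equivalent to the existence of a smooth normalized $3$-form. One exists for $n=3,6,7$ by Corollary~\ref{round}, for $n=9$ by Proposition~\ref{nine}, and for $n\ge10$ by Theorem~\ref{ten}. None exists for $n=8$, by Proposition~\ref{eight}, and $\Lambda=0$ for $n\le2$.

For $n=4,5$ the obstruction is pointwise \cite{AF}. If $n=4$, every $3$-form is $p\,e^{123}$ in a suitable orthonormal basis, so $Q$ has a kernel. If $n=5$, every $3$-form is $e^1\wedge(p\,e^{23}+q\,e^{45})$ in a suitable orthonormal basis. Then $Q=\mathrm{diag}(p^2+q^2,p^2,p^2,q^2,q^2)$, which is never the identity.
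\end{proof}

\section*{Appendix}

The table records whether there are nontrivial Einstein connections with constant scalar curvature. The last two columns ask whether they exist on \emph{every} closed manifold of the given kind. A blank entry is a case not treated here.

\begin{center}
\begin{tabular}{|c||c|c|c|c|}\hline
$n$&round $\SS^n$, invariant&round $\SS^n$&Einstein metrics&all metrics\\\hline\hline
$1,2,4,5,8$&no&no&no&no\\\hline
$3,6,7$&yes&yes&&\\\hline
$9$&no&yes&&\\\hline
$10,11,12$&no&yes&yes&\\\hline
$\ge13$&no&yes&yes&yes\\\hline
\end{tabular}
\end{center}

\end{document}
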